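\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}

\newcommand{\Ga}{\Gamma}
\newcommand{\gh}{\widehat{\Gamma}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\ti}[1]{\widetilde{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem*{thmnn}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Base change maps for easy algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

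\begin{document}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Fix a finite field $\bF_q$ of characteristic $p$ and an algebraic closure $\bF$. An algebraic group is a smooth group scheme of finite type. We identify varieties over $\bF_q$ with their sets of $\bF$-points, and write $F$ for the Frobenius endomorphism. Characters of finite groups are complex valued, and $\bN=\{1,2,\dots\}$.

Given a connected algebraic group $G$ over $\bF_q$, put $\Ga_n=G(\bF_{q^n})$ and let $\gh_n$ be the set of irreducible characters of $\Ga_n$. The following two questions are asked in \cite{B1} for unipotent groups, and in \cite{BD} in general.
\begin{enumerate}[(1)]
\item Are there natural $F$-equivariant \emph{base change maps} $T_m^n:\gh_m\to(\gh_n)^{F^m}$, for $m\mid n$, such that $T_n^k\circ T_m^n=T_m^k$?
\item If so, are they injective or surjective?
\end{enumerate}
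The main theorem of Boyarchenko's paper \cite{B1} gives canonical injective base change maps when $G=1+A$ is a unipotent algebra group.

We answer both questions for a much larger class. Following \cite{BD}, call $G$ \emph{easy} if each $g\in G$ lies in the identity component $Z(g)^\circ$ of its centralizer. Easy groups are connected, but need be neither solvable nor reductive. Algebra groups are easy. So are $GL_d$, its parabolic subgroups, and the unit group of any finite dimensional algebra. So is the algebraic group whose group of rational points is $GL_d(\cO/\mathfrak p^r)$, where $\cO$ is the ring of integers of a local field.

Let $E_n=\Ga_n\rtimes\langle\sigma\rangle$, where $\sigma$ has order $n$ and acts as $F$. For $m\mid n$ and $g\in\Ga_n$, Lang's theorem lets us write $g=xF^m(x)^{-1}$ with $x\in G$. The \emph{Shintani norm} of $g$ is $N_m^n(g)=F^n(x)^{-1}x$. It lies in $\Ga_m$ and is well defined up to conjugacy.

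\begin{thmnn}
Let $G$ be an easy algebraic group over $\bF_q$. For all $m\mid n$ and $\chi\in\gh_m$ there is a unique $\eta=T_m^n(\chi)\in(\gh_n)^{F^m}$ having an extension $\ti\eta$ to $\Ga_n\rtimes\langle\sigma^m\rangle$ such that
\[
\ti\eta(g\sigma^m)=\pm\chi\bigl(N_m^n(g)\bigr)\qquad(g\in\Ga_n),
\]
with a sign independent of $g$. The maps $T_m^n:\gh_m\to(\gh_n)^{F^m}$ are $F$-equivariant bijections, and $T_n^k\circ T_m^n=T_m^k$.

Conversely, if $G$ is connected and such an $\eta$ exists for every $\chi$ whenever $m\mid n$ and $m<n$, then $G$ is easy.
\end{thmnn}

There is no restriction on $p$, $q$ or $n/m$. For algebra groups our maps are those of \cite{B1} (Proposition \ref{p:compare}), which therefore satisfy the character identity above. They are also surjective, which was left open in \cite{B1}; this already follows from their injectivity and the classical count in Lemma \ref{l:shintani}. Another special case is unramified base change for \emph{all} irreducible characters of $GL_d(\cO/\mathfrak p^r)$ (Corollary \ref{c:rings}). We do not address the third question of \cite{B1}, on a geometric structure on $\varinjlim\gh_n$.

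The proof uses no classification or construction of representations. Its main tool is to regard convolution structure constants as exponential sums $\sum d_\alpha\alpha^n$ in the degree $n$, and to study the divisibility of the coefficients $d_\alpha$. A first step, of independent interest, is that for \emph{every} connected $G$ the basis of class functions on $\Ga_1$ obtained by Shintani descent from $\Ga_n$ is, up to scalars, periodic in $n$ (Theorem \ref{t:periodic}).

The correspondence in the theorem is due to Shintani \cite{Shi} for $GL_d$. For unitary and other reductive groups it was studied by Kawanaka \cite{K} and Gyoja \cite{Gy}. For easy unipotent groups it can be obtained, up to roots of unity, from the theory of character sheaves \cite{B2,D1,D2}. More generally, Deshpande \cite{D2} describes Shintani descent for all solvable groups in terms of modular categories. Supercharacters of algebra groups are treated in \cite{ABD}. The case $m=n$ of the norm map is studied in \cite{C} for groups over local rings, and in \cite{Li}, where its triviality for all $m$ is shown to characterize easy groups. We know of no earlier proof of the theorem for general easy groups, or for $GL_d(\cO/\mathfrak p^r)$ with $d$ and $r$ arbitrary.

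Stabilization of Shintani descent was proved by Shoji \cite{Sho} under additional hypotheses. Deshpande proved periodicity for groups with solvable identity component and conjectured it in general \cite{D2}. Theorem \ref{t:periodic} proves this for connected groups in a slightly weaker form: we allow scalars of absolute value one, whereas he asks for roots of unity.

\subsection*{Acknowledgements}
Two ideas are borrowed from elsewhere. Convolution on the cosets $GF^m$ was used to study Shintani descent by Deshpande \cite{D1}, and his description of the solvable case suggested Lemma \ref{l:stable}. The cyclic symmetry in Proposition \ref{p:sums}(4) is modelled on the proofs of Cauchy's theorem by Frobenius--Schur indicators in \cite{KSZ,NS}.

\section{Shintani descent and convolution}\label{s:shintani}

\subsection{Shintani bases}
From now on $G$ is connected. Let $C(\Ga_m)$ be the space of class functions on $\Ga_m$, with its usual Hermitian product. For $m\mid n$ and $f\in C(\Ga_m)$, define a function on the coset $\Ga_n\sigma^m\subseteq E_n$ by
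\[
(I_m^nf)(g\sigma^m)=f\bigl(N_m^n(g)\bigr).
\]
Functions on a coset of $\Ga_n$ are extended by zero to $E_n$, and we put $\ip{\phi}{\phi'}=|\Ga_n|^{-1}\sum_e\phi(e)\overline{\phi'(e)}$. The next lemma is classical; cf.\ \cite{K,Sho}.

\begin{lem}\label{l:shintani}
\begin{enumerate}[(1)]
\item $I_m^n$ is an isometry of $C(\Ga_m)$ onto the space of functions on $\Ga_n\sigma^m$ that are invariant under conjugation by $\Ga_n$.
\item Extend each $\eta\in(\gh_n)^{F^m}$ to $\Ga_n\rtimes\langle\sigma^m\rangle$. The restrictions of these extensions to $\Ga_n\sigma^m$ form an orthonormal basis of that space. Changing an extension multiplies its restriction by an arbitrary $(n/m)$-th root of unity.
\item If $G$ is easy, then $I_m^m$ is the identity.
\end{enumerate}
\end{lem}

\begin{proof}
The conditions $xF^m(x)^{-1}\in\Ga_n$ and $F^n(x)^{-1}x\in\Ga_m$ define the same finite subset $X\subseteq G$. Both spaces in (1) are the space of functions on $\Ga_n\backslash X/\Ga_m$, and both products are given by averaging over $X$. Part (2) is the standard orthogonality theorem for a cyclic extension of a finite group. For (3), apply Lang's theorem in $Z(g)^\circ$. It gives an $x$ commuting with $g$, and then $N_m^m(g)=x^{-1}gx=g$.
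\end{proof}

For $\eta\in(\gh_n)^F$ choose an extension $\ti\eta$ to $E_n$, and let $\ti\eta[i]$ be its restriction to $\Ga_n\sigma^i$. Define $b_\eta\in C(\Ga_1)$ by $I_1^nb_\eta=\ti\eta[1]$, and put
\[
\cB_n=\{\bC b_\eta\mid\eta\in(\gh_n)^F\}.
\]
This is a decomposition of $C(\Ga_1)$ into orthogonal lines, independent of choices. We write $\pi_L$ for the orthogonal projection onto a line $L$, and $\eta_{L,n}$ for the character corresponding to $L\in\cB_n$. The values of $b_\eta$ are cyclotomic integers. The group $\Gal(\overline\bQ/\bQ)$ permutes the characters of $E_n$, so it permutes the lines of $\cB_n$.

\subsection{Convolution}
For functions on $E_n$ put $(\phi*\phi')(e)=\sum_{e_1e_2=e}\phi(e_1)\phi'(e_2)$ and $\phi^*(e)=\overline{\phi(e^{-1})}$. Set
\[
P(n)=|\Ga_n|,\qquad c(\eta)=|\Ga_n|/\eta(1)\quad(\eta\in\gh_n).
\]
Schur orthogonality for $\Ga_n$ gives, for $\eta,\eta'\in(\gh_n)^F$,
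\begin{equation}\label{e:schur}
\ti\eta[i]^*=\ti\eta[-i],\qquad
\ti\eta[i]*\ti{\eta'}[j]=\delta_{\eta,\eta'}\,c(\eta)\,\ti\eta[i+j].
\end{equation}
For $f_1,\dots,f_4\in C(\Ga_1)$, define a function of $n\in\bN$ by
\[
Q(f_1,f_2,f_3,f_4)(n)=\bigl(I_1^nf_1*(I_1^nf_2)^**I_1^nf_3*(I_1^nf_4)^*\bigr)(1).
\]
Expanding in the basis $(b_\eta)$ and using \eqref{e:schur}, we get
\begin{equation}\label{e:Q}
Q(f_1,f_2,f_3,f_4)(n)=P(n)\sum_{L\in\cB_n}c(\eta_{L,n})^2\ip{\pi_Lf_1}{f_2}\ip{\pi_Lf_3}{f_4}.
\end{equation}
For a line $L$ spanned by a unit vector $b$, put $D_L=Q(b,b,b,b)$. Then
\begin{equation}\label{e:D}
D_L(n)=P(n)\,c(\eta_{L,n})^2\qquad\text{whenever }L\in\cB_n.
\end{equation}

For $f\in C(\Ga_1)$ and $\psi\in\gh_m$, define a function of $t\in\bN$ by
\[
a_{f,\psi}(t)=\bigl((I_1^{mt}f)^{*m}*(I_m^{mt}\psi)^*\bigr)(1),
\]
where the exponent $*m$ denotes a convolution power. If $I_1^{mt}f=\epsilon\,\ti\eta[1]$ for some $\eta\in(\gh_{mt})^F$ and $\epsilon\in\bC$, then \eqref{e:schur} gives
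\begin{equation}\label{e:a}
a_{f,\psi}(t)=\epsilon^m\,P(mt)\,c(\eta)^{m-1}\,\ip{\ti\eta[m]}{I_m^{mt}\psi}.
\end{equation}

\section{Valuations of exponential sums}\label{s:exp}

\subsection{Components}
Let $\cR$ be the algebra of functions $a:\bN\to\bC$ of the form $a(n)=\sum_\alpha d_\alpha\alpha^n$, a finite sum over $\alpha\in\bC^\times$. The \emph{coefficients} $d_\alpha$ are uniquely determined by $a$. The \emph{roots} of $a$ are the $\alpha$ with $d_\alpha\neq0$. Let $\cR_\bZ$ be the subring of functions with coefficients in $\bZ$.

The group $\mu$ of roots of unity is divisible, so we can fix a decomposition $\bC^\times=\mu\times\Lambda$ with $\Lambda$ torsion free. Write $\alpha=\zeta(\alpha)\lambda(\alpha)$ accordingly. The functions whose roots lie in $\Lambda$ form a subalgebra $\cR_0\cong\bC[\Lambda]$. It is a directed union of Laurent polynomial rings, and hence a domain. For $r\in\bN$, define an algebra homomorphism $\cR\to\cR_0$, $a\mapsto a^{(r)}$, by
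\[
a^{(r)}(n)=\sum_\alpha d_\alpha\,\zeta(\alpha)^r\lambda(\alpha)^n.
\]
We call $M\in\bN$ a \emph{modulus} of $a$ if $\zeta(\alpha)^M=1$ for all roots $\alpha$ of $a$.

\subsection{Valuations}
Let $\ell$ be any prime, possibly $p$. By an $\ell$-adic valuation we mean a real valuation $v$ of the field $\bC$ with $v(\ell)>0$. An algebraic number is integral if and only if all these valuations, for all $\ell$, are nonnegative on it.

Extend $v$ to $\cR_0$ by taking the minimum of $v$ on the coefficients. By Gauss's lemma this defines a valuation of the fraction field of $\cR_0$. For $a\in\cR$ put $v_r(a)=v(a^{(r)})$, so that $v_r(aa')=v_r(a)+v_r(a')$. For $M\in\bN$ we write $M=M_\ell M'$, with $M_\ell$ a power of $\ell$ and $M'$ prime to $\ell$.

\begin{lem}\label{l:exp}
Let $a\in\cR$ have modulus $M$.
\begin{enumerate}[(1)]
\item $a^{(r)}$ depends only on $r$ modulo $M$, and $a(n)=a^{(r)}(n)$ for $n\equiv r\pmod M$.
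\item If, for some $K\in\bN$, we have $a(n)=0$ for all $n\equiv r\pmod K$, then $a^{(r)}=0$.
\item If $a'(t)=a(kt)$, then $v_r(a')=v_{kr}(a)$.
\item Suppose $a\in\cR_\bZ$. Then $v_r(a)\geq0$, and whether $v_r(a)=0$ depends only on $r$ modulo $M'$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear. Taking a positive power is injective on $\Lambda$, which gives (3). It also gives (2), by a Vandermonde determinant, since $a^{(r)}$ vanishes on $r+KM\bN$. If $r\equiv r'\pmod{M'}$, each $\zeta(\alpha)^{r-r'}$ has $\ell$-power order. Thus $v(a^{(r)}-a^{(r')})>0$ for $a\in\cR_\bZ$, and (4) follows.
\end{proof}

\section{Convolutions as exponential sums}\label{s:sums}

\subsection{Main result}
All the cohomology we need is contained in the next proposition. It holds for any connected $G$. We write $\mu_\omega$ for the group of $\omega$-th roots of unity.

\begin{prop}\label{p:sums}
\begin{enumerate}[(1)]
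\item $P\in\cR_\bZ$, and $v_r(P)=0$ for all $v$ and $r$.
\item The functions $Q(f_1,f_2,f_3,f_4)$ and $a_{f,\psi}$ lie in $\cR$. They lie in $\cR_\bZ$ if $f$ and the $f_i$ are characters.
\item There is $\omega\in\bN$, independent of $m$, with the following property. For all $m$, all $f\in C(\Ga_1)$, all $\psi\in\gh_m$, and any two roots $\alpha,\alpha'$ of $a_{f,\psi}$, the number $\zeta(\alpha/\alpha')$ is the $m$-th power of an element of $\mu_\omega$.
\item Let $\psi\in\gh_m$, let $k$ be a power of $\ell$, and let $\kappa_t=I_m^{mt}\psi*(I_m^{mt}\psi)^*$, a function on $\Ga_{mt}$. Put
\[
u(t)=\kappa_t^{*k}(1),\qquad u'(t)=\sum_g\kappa_{kt}(g),
\]
where, with $n=mt$, the sum is over all $g\in\Ga_{kn}$ such that $gF^n(g)\cdots F^{(k-1)n}(g)=1$. Then $u,u'\in\cR$, and $v_1(u-u')>0$ for every $\ell$-adic valuation $v$.
\end{enumerate}
\end{prop}

\subsection{Proof of (1) and (2)}
Choose an auxiliary prime $l_0\neq p$ and identify $\overline\bQ_{l_0}$ with $\bC$. Write $H_c$ for total \'etale cohomology with compact supports. We use the K\"unneth formula and Grothendieck's trace formula \cite{SGA}. The latter says that the sum of the local Frobenius traces of a local system over the rational points is the alternating trace of Frobenius on $H_c$. As a function of the degree of the field, such a sum lies in $\cR_\bZ$.

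In particular $P\in\cR_\bZ$. The Lang--Weil estimate gives $P(n)=q^{n\dim G}(1+O(q^{-n/2}))$. So $q^{\dim G}$ is a root with coefficient $1$, and all other roots have smaller absolute value. As $|\lambda(\alpha)|=|\alpha|$, one coefficient of $P^{(r)}$ is a root of unity. This proves (1).

The Lang map $x\mapsto xF^m(x)^{-1}$ is a finite \'etale covering of $G$ with group $\Ga_m$. A character $\psi$ of $\Ga_m$ therefore gives a local system $\cL_\psi$ on $G$ over $\bF_{q^m}$, whose trace function on $\Ga_{mt}$ is $\psi\circ N_m^{mt}$. For characters $f_i$, the number $Q(f_1,f_2,f_3,f_4)(n)$ is the sum of the local traces of $\cL_{f_1}\boxtimes\cL_{\bar f_2}\boxtimes\cL_{f_3}\boxtimes\cL_{\bar f_4}$ on the variety $g_1g_2^{-1}g_3g_4^{-1}=1$. This proves (2) for $Q$, the general case following by expansion in characters.

To treat $a_{f,\psi}$, define $w_m:G^m\to G$ by
\[
w_m(x_1,\dots,x_m)=\prod_{i=1}^mF^{i-1}\bigl(x_iF(x_i)^{-1}\bigr).
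\]
For the diagonal action of $y\in G$ we have $w_m(yx)=y\,w_m(x)F^m(y)^{-1}$. Put
\[
X_m=\{(x,y)\in G^m\times G\mid w_m(x)=yF^m(y)^{-1}\}.
\]
The map $X_m\to G^m$ given by $g_i=x_iF(x_i)^{-1}$ is a torsor under $\Ga_1^m\times\Ga_m$, acting by right translations. Now $a_{f,\psi}(t)$ is a linear combination, with coefficients independent of $t$ (integers if $f$ is a character), of the sums
\[
\sum_{g\in\Ga_{mt}^m}\ \prod_i\chi_i\bigl(N_1^{mt}g_i\bigr)\cdot
\bar\psi\Bigl(N_m^{mt}\bigl(g_1F(g_2)\cdots F^{m-1}(g_m)\bigr)\Bigr),
\]
where $\chi_i\in\gh_1$. Each is the sum of local traces of the local system attached to this torsor and to $\chi_1\boxtimes\dots\boxtimes\chi_m\boxtimes\bar\psi$. This proves (2). It also shows that every root of $a_{f,\psi}$ is an eigenvalue of $F^m$ on one $\Ga_m$-isotypic component $U_\psi$ of $H_c(X_m)$, which depends only on $\psi$. The types of $U_\psi$ and $U_{\bar\psi}$ are dual to each other.

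\subsection{Proof of (3)}
Consider the following varieties over $\bF_q$:
\begin{gather*}
Y_m=w_m^{-1}(1),\qquad Z_m=\{(x,x')\in G^m\times G^m\mid w_m(x)=w_m(x')\},\\
W=\{(z_1,z_2,z_3)\in G^3\mid w_2(z_1,z_2)=w_2(1,z_3)\}.
\end{gather*}
Let $\Omega\subset\bC^\times$ be the group generated by the eigenvalues of $F$ on $H_c(Z_1)$ and $H_c(W)$. It is finitely generated, so $\zeta(\Omega)\subseteq\mu_\omega$ for some $\omega$.

We claim that, for every $m$, the eigenvalues of $F$ on $H_c(Z_m)$ lie in $\Omega$. Write $[x]=xFx^{-1}$ in the abstract group $G\rtimes F^\bZ$, so that $[x_1]\cdots[x_m]=w_m(x)F^m$. The equation of $W$ reads $[z_1][z_2][z_3]^{-1}=F$. For any $y\in G$ it is equivalent to $[yz_1][yz_2][yz_3]^{-1}=[y]$. So for $m\geq2$ there is a morphism $Z_{m-1}\times W\to Z_m$ sending
\[
\bigl((x_1,\dots,x_{m-2},y),\,(x'_1,\dots,x'_{m-1}),\,(z_1,z_2,z_3)\bigr)
\]
to
\[
\bigl((x_1,\dots,x_{m-2},yz_1,yz_2),\,(x'_1,\dots,x'_{m-1},yz_3)\bigr).
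\]
To give a preimage of $(x,x')$ is to give $y$ with
\[
yF(y)^{-1}=w_2(x_{m-1},x_m)\,w_2(1,x'_m)^{-1}.
\]
Thus our morphism is a pullback of the Lang covering. Hence $H_c(Z_m)$ embeds $F$-equivariantly in $H_c(Z_{m-1})\otimes H_c(W)$, and the claim follows by induction.

Next let $\gamma\in\Ga_m$ act on $Y_m$ by $z\mapsto\gamma^{-1}z$. The map
\[
X_m\times Y_m\longrightarrow Z_m,\qquad((x,y),z)\longmapsto(x,yz),
\]
is a pullback of the Lang covering for $F^m$, with $\Ga_m$ acting diagonally. Therefore, compatibly with $F^m$,
\begin{equation}\label{e:glue}
H_c(Z_m)=\bigl(H_c(X_m)\otimes H_c(Y_m)\bigr)^{\Ga_m}.
\end{equation}
Also $(y,z)\mapsto(yz,y)$ is a $\Ga_m$-equivariant isomorphism $G\times Y_m\to X_m$. Translations act trivially on $H_c(G)$ because $G$ is connected \cite[6.4--6.5]{DL}. So the same irreducible representations of $\Ga_m$ occur in $H_c(X_m)$ and in $H_c(Y_m)$.

Suppose $a_{f,\psi}\neq0$. Its complex conjugate $a_{\bar f,\bar\psi}$ is then nonzero, so $U_{\bar\psi}\neq0$. Hence the isotypic component of $H_c(Y_m)$ of type dual to that of $U_\psi$ is nonzero. Fix an eigenvalue $\beta$ of $F^m$ on it. The generalized eigenspaces of $F^m$ are $\Ga_m$-stable. So \eqref{e:glue} shows that $\alpha\beta$ is an eigenvalue of $F^m$ on $H_c(Z_m)$ for every root $\alpha$ of $a_{f,\psi}$. By the claim, $\alpha\beta$ is an $m$-th power in $\Omega$. The same then holds for $\alpha/\alpha'$, which proves (3).

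\subsection{Proof of (4)}
Let $\cE=\cL_\psi\boxtimes\cL_{\bar\psi}$, and let $\delta:G^2\to G$ send $(g,h)$ to $gh^{-1}$. Then $\kappa_t(g)$ is the sum of the local traces of $\cE$ over the points of $\Ga_{mt}^2$ in $\delta^{-1}(g)$. Put
\[
S=\{(z_1,\dots,z_k)\in(G^2)^k\mid\delta(z_1)\cdots\delta(z_k)=1\}.
\]
With $n=mt$, the number $u(t)$ is the alternating trace of $F^n$ on $H_c(S,\cE^{\boxtimes k})$.

The rotation $\rho(z_1,\dots,z_k)=(z_k,z_1,\dots,z_{k-1})$ preserves $S$. It lifts to $\cE^{\boxtimes k}$ by permuting the factors, commutes with $F^m$, and satisfies $\rho^k=1$. So $\rho F^n$ is the Frobenius of a twisted form of $(S,\cE^{\boxtimes k})$, and the trace formula applies to it. Its fixed points are the points $(z,F^nz,\dots,F^{(k-1)n}z)\in S$ with $z\in\Ga_{kn}^2$. The trace of a cyclic tensor product of linear maps is the trace of their composite. Hence the local term at such a point is the trace of $F^{kn}$ on $\cE_z$. Thus the alternating trace of $\rho F^n$ is $u'(t)$.

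Decomposing the cohomology under $\rho$ and $F^m$, we find integers $d_{\alpha,\xi}$, with $\xi\in\mu_k$, such that
\[
u(t)=\sum d_{\alpha,\xi}\,\alpha^t,\qquad u'(t)=\sum d_{\alpha,\xi}\,\xi\,\alpha^t.
\]
Since $v(1-\xi)>0$, the proof of Proposition \ref{p:sums} is complete.

\section{Periodicity of Shintani descent}\label{s:periodic}

\subsection{}
This section also applies to every connected group.

\begin{thm}\label{t:periodic}
Let $G$ be a connected algebraic group over $\bF_q$.
\begin{enumerate}[(1)]
\item There is $M\in\bN$ such that $\cB_n$ depends only on $n$ modulo $M$.
\item Every line of $\cB_M$ is stable under the twisting operator $I_1^1$.
\end{enumerate}
\end{thm}

We call such an $M$ a \emph{period} of $(G,F)$.

\subsection{}
We first show that only finitely many decompositions occur among the $\cB_n$. A line $L=\bC b_\eta\in\cB_n$ determines, and is determined by, the function $K_L(g,h)=b_\eta(g)\overline{b_\eta(h)}$ on $\Ga_1^2$. Its values are cyclotomic integers of absolute value at most $|\Ga_1|$. For fixed $n$, the Galois group permutes these $|\gh_1|$ functions. So each value is an algebraic integer of degree at most $|\gh_1|$, all of whose conjugates are bounded by $|\Ga_1|$. There are finitely many such numbers, as required.

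For each decomposition $\cB$ that occurs, choose unit vectors $f_L$ in the lines $L\in\cB$, and put
\[
s_\cB=\sum_{L\neq L'}Q(f_L,f_L,f_{L'},f_{L'})\in\cR.
\]
By \eqref{e:Q}, $s_\cB(n)$ is a sum of nonnegative terms. It vanishes exactly when the $f_L$ have pairwise disjoint supports with respect to $\cB_n$. As $|\cB|=|\cB_n|$, this means that $\cB=\cB_n$. Therefore $\prod_\cB s_\cB=0$.

Let $M$ be a common modulus of the $s_\cB$. Since $\cR_0$ is a domain, for each $r$ there is a $\cB$ with $s_\cB^{(r)}=0$. By Lemma \ref{l:exp}(1), $\cB_n=\cB$ for all $n\equiv r\pmod M$. This proves (1).

\subsection{}
For (2), take $n$ divisible by $M$ and by $|\Ga_1|$, and such that all the $K_L$ have values in $\bQ(\mu_n)$. Let $L=\bC b_\eta\in\cB_n=\cB_M$. Take $g=xF(x)^{-1}\in\Ga_n$, put $h=F^n(x)^{-1}x\in\Ga_1$, and write $h=yF(y)^{-1}$. Then $yF^n(y)^{-1}=h^n=1$.

We have $(g\sigma)^n=xhx^{-1}$. So the order of $g\sigma$ divides $n^2$, and $(g\sigma)^{n+1}=g'\sigma$ with $g'=xhF(x)^{-1}=(xy)F(xy)^{-1}$. Consequently
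\[
N_1^n(g')=F^n(y)^{-1}hy=y^{-1}hy=N_1^1(h).
\]
Let $\gamma$ be the automorphism of $\bQ(\mu_{n^2})$ that raises the elements of $\mu_{n^2}$ to the power $n+1$. We obtain
\[
b_\eta(N_1^1h)=\ti\eta\bigl((g\sigma)^{n+1}\bigr)=\gamma\bigl(b_\eta(h)\bigr).
\]
Every $h\in\Ga_1$ arises in this way, so $I_1^1b_\eta=\gamma\circ b_\eta$. Since $\gamma$ is trivial on $\bQ(\mu_n)$, it fixes $K_L$. Hence $\gamma\circ b_\eta\in L$, and Theorem \ref{t:periodic} is proved.

\section{Shintani descent for easy groups}\label{s:easy}

\subsection{}
In this section $G$ is easy. Our aim is the following result.

\begin{thm}\label{t:lines}
For every $r\in\bN$ we have $\cB_r=\{\bC\chi\mid\chi\in\gh_1\}$. Moreover $v_r(D_L)=0$ for all $L\in\cB_r$, all primes $\ell$, and all $\ell$-adic valuations $v$.
\end{thm}

Fix $\ell$ and $v$. Choose a period $M$ of $(G,F)$ that is divisible by $\omega$, and is a modulus of $P$ and of all $Q(\chi_1,\dots,\chi_4)$ with $\chi_i\in\gh_1$. It is then a modulus of every $D_L$. Write $M=M_\ell M'$.

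We begin with degrees $m$ divisible by $M_\ell$. For such an $m$, and for $t\equiv1\pmod{M'}$, we have $mt\equiv m\pmod M$, so $\cB_{mt}=\cB_m$. In the next two lemmas we fix $L\in\cB_m$ and abbreviate $\eta_{L,n}$ to $\eta_n$.

\begin{lem}\label{l:stable}
Suppose $M_\ell\mid m$ and $t\equiv1\pmod{M'}$. Then $\ti\eta_{mt}[m]$ is a multiple of $I_m^{mt}\eta_m$ by a scalar of absolute value $1$. In particular $|\ti\eta_{mt}(\sigma^m)|=\eta_m(1)$.
\end{lem}

\begin{proof}
Let $b\in L$ be a unit vector, and write $a_\psi=a_{b,\psi}$ for $\psi\in\gh_m$. For $t\equiv1\pmod{M'}$, formula \eqref{e:a} shows that
\begin{equation}\label{e:support}
a_\psi(t)\neq0\iff\ip{\ti\eta_{mt}[m]}{I_m^{mt}\psi}\neq0.
\end{equation}
We have $\ti\eta_m[m]=\eta_m$, and $I_m^m$ is the identity. Hence $a_{\eta_m}(1)\neq0$, and so $a_{\eta_m}^{(1)}\neq0$.

Let $K$ be a period of $(G,F^m)$. By Lemma \ref{l:shintani}(3), the first Shintani decomposition of $(G,F^m)$ consists of the lines $\bC\psi$, $\psi\in\gh_m$. So does the $t$-th, for $t\equiv1\pmod{KM'}$. For such $t$, the conditions \eqref{e:support} therefore hold for exactly one $\psi$.

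Fix $\psi\neq\eta_m$. We have just seen that $a_\psi a_{\eta_m}$ vanishes for $t\equiv1\pmod{KM'}$. By Lemma \ref{l:exp}(2), $a_\psi^{(1)}a_{\eta_m}^{(1)}=0$ in the domain $\cR_0$. Thus $a_\psi^{(1)}=0$.

Since $\omega\mid M$ and $M_\ell\mid m$, Proposition \ref{p:sums}(3) shows that the numbers $\zeta(\alpha)$, for $\alpha$ a root of $a_\psi$, lie in a single coset $\zeta_0\mu_{M'}$. For \emph{every} $t\equiv1\pmod{M'}$ we then have $a_\psi^{(t)}=\zeta_0^{t-1}a_\psi^{(1)}=0$, and so $a_\psi(t)=0$. The lemma follows from \eqref{e:support} and Lemma \ref{l:shintani}(1).
\end{proof}

\begin{lem}\label{l:unit}
If $M_\ell\mid m$, then $v_m(D_L)=0$.
\end{lem}

\begin{proof}
Put $\nu=v_m(D_L)$. It is finite, since $D_L(m)\neq0$. Choose a power $k>1$ of $\ell$ with $k\equiv1\pmod{M'}$. Let $u$ and $u'$ be as in Proposition \ref{p:sums}(4), with $\psi=\eta_m$.

Let $t\equiv1\pmod{M'}$ and $n=mt$. By Lemma \ref{l:stable} and \eqref{e:schur}, we have $\kappa_t=c(\eta_n)\eta_n$ and $\kappa_{kt}=c(\eta_{kn})\eta_{kn}$. Hence
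\[
u(t)=P(n)\,c(\eta_n)^{2k-2}.
\]
Put $\tau=\sigma^n\in E_{kn}$. By Lang's theorem, the elements $g$ in the sum defining $u'(t)$ are the elements $xF^n(x)^{-1}=x\tau x^{-1}\tau^{-1}$ with $x\in\Ga_{kn}$. Each is obtained $P(n)$ times. By Schur's lemma,
\[
\sum_{x\in\Ga_{kn}}\eta_{kn}(x\tau x^{-1}\tau^{-1})=c(\eta_{kn})\,|\ti\eta_{kn}(\tau)|^2.
\]
Lemma \ref{l:stable}, with $(n,k)$ in place of $(m,t)$, gives $|\ti\eta_{kn}(\tau)|=\eta_n(1)=P(n)/c(\eta_n)$. Therefore
\[
u'(t)=P(n)\,c(\eta_{kn})^2/c(\eta_n)^2.
\]
In view of \eqref{e:D}, we have shown that for all $t\equiv1\pmod{M'}$,
\begin{align*}
u(t)\,P(mt)^{k-2}&=D_L(mt)^{k-1},\\
u'(t)\,D_L(mt)\,P(kmt)&=P(mt)^2\,D_L(kmt).
\end{align*}
By Lemma \ref{l:exp}(2) we may apply $v_1$ to these identities between functions of $t$. We use Lemma \ref{l:exp}(3), Proposition \ref{p:sums}(1), and the congruence $km\equiv m\pmod M$. The result is
\[
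v_1(u)=(k-1)\nu,\qquad v_1(u')+\nu=\nu.
\]
So $v_1(u')=0$. As $v_1(u-u')>0$, we get $v_1(u)=0$, and hence $\nu=0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:lines}}
For $\chi\in\gh_1$, form the square matrix
\[
\Phi_\chi=\bigl(Q(\chi,\chi,\chi',\chi'')\bigr)_{\chi',\chi''\in\gh_1}
\]
with entries in $\cR_\bZ$. Put $\Phi=\sum_\chi\Phi_\chi$ and $\Delta=\det\Phi\in\cR_\bZ$. Then $M$ is a modulus of $\Delta$.

Let $r$ be arbitrary. The constant matrices $\Pi_L=(\ip{\pi_L\chi'}{\chi''})$, for $L\in\cB_r$, are orthogonal idempotents of rank one with sum $1$. By \eqref{e:Q}, \eqref{e:D} and Lemma \ref{l:exp}(2),
\begin{equation}\label{e:spectral}
\Phi_\chi^{(r)}=\sum_{L\in\cB_r}\|\pi_L\chi\|^2D_L^{(r)}\,\Pi_L,\qquad
\Phi^{(r)}=\sum_{L\in\cB_r}D_L^{(r)}\,\Pi_L.
\end{equation}
In particular $v_r(\Delta)=\sum_{L\in\cB_r}v_r(D_L)$.

Choose $m$ with $M_\ell\mid m$ and $m\equiv r\pmod{M'}$. Lemma \ref{l:unit} gives $v_m(\Delta)=0$, and then Lemma \ref{l:exp}(4) gives $v_r(\Delta)=0$.

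The matrices \eqref{e:spectral} have entries in the valuation ring of $v$ in the fraction field of $\cR_0$. This ring is integrally closed, so it contains their eigenvalues. Applied to $\Phi^{(r)}$, this gives $v_r(D_L)\geq0$ for all $L\in\cB_r$. These numbers have sum zero, so all of them vanish. Applied to $\Phi_\chi^{(r)}$, it now gives $v(\|\pi_L\chi\|^2)\geq0$.

Since $\ell$ and $v$ were arbitrary, the cyclotomic number $\|\pi_L\chi\|^2$ is an algebraic integer. Its Galois conjugates are numbers of the same form, so they lie in $[0,1]$. Its norm is a rational integer, and hence the number itself is $0$ or $1$. Thus each $\chi$ lies in a line of $\cB_r$, which completes the proof.

\section{Base change maps for easy groups}\label{s:base}

\subsection{}
Let $G$ be easy, and apply Theorem \ref{t:lines} over $\bF_{q^m}$. For each $\chi\in\gh_m$ we get a unique $T_m^n(\chi)\in(\gh_n)^{F^m}$ whose extensions are proportional to $I_m^n\chi$ on $\Ga_n\sigma^m$. The map $T_m^n$ is bijective by Lemma \ref{l:shintani}. It is $F$-equivariant because $F$ commutes with $N_m^n$.

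It remains to prove transitivity and to determine the scalar. We may replace the ground field by a finite extension, so the following statement suffices.

\begin{prop}\label{p:transitive}
Let $\chi\in\gh_1$, and put $\chi_n=T_1^n(\chi)$. For every $m\in\bN$:
\begin{enumerate}[(1)]
\item $T_m^{mt}(\chi_m)=\chi_{mt}$ for all $t\in\bN$;
\item $\chi_m$ has an extension to $E_m$ with $\ti\chi_m[1]=\pm I_1^m\chi$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $I_1^{mt}\chi=\epsilon_t\ti\chi_{mt}[1]$, where $|\epsilon_t|=1$. Evaluating at $\sigma$ gives
\begin{equation}\label{e:eps}
\epsilon_t\,\chi(1)=\overline{\ti\chi_{mt}(\sigma)}.
\end{equation}
Let $a=a_{\chi,\chi_m}\in\cR_\bZ$. By \eqref{e:a},
\begin{equation}\label{e:z}
\begin{gathered}
a(t)=z(t)\,P(mt)\,c(\chi_{mt})^{m-1},\\
\text{where}\quad z(t)=\epsilon_t^m\ip{\ti\chi_{mt}[m]}{I_m^{mt}\chi_m}.
\end{gathered}
\end{equation}
Here $|z(t)|=1$ if (1) holds for $t$, and $z(t)=0$ otherwise. Also $z(1)=\epsilon_1^m$.

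The function $z$ takes finitely many values. Indeed, \eqref{e:z} shows that $z(t)$ lies in the abelian number field generated by the values of $\chi$ and $\chi_m$. So all its conjugates have absolute value $|z(t)|\leq1$. Moreover $\chi(1)^m|\Ga_m|z(t)$ is an algebraic integer, by \eqref{e:eps} and Lemma \ref{l:shintani}(1).

Define $B,C\in\cR$ by
\[
B(t)=a(t)^2P(mt)^{m-1},\qquad C(t)=P(mt)^2D_{\bC\chi}(mt)^{m-1}.
\]
By \eqref{e:D} and \eqref{e:z}, we have $B(t)=z(t)^2C(t)$ and $C(t)\neq0$. So $\prod_y(B-y^2C)=0$, where $y$ runs over the values of $z$. For each $t$ we therefore have $B^{(t)}=y^2C^{(t)}$ for some $y$, and evaluation at $t$ shows that $y^2=z(t)^2$. Theorem \ref{t:lines} and Proposition \ref{p:sums}(1) now give
\[
v(z(t))=v_t(a)\geq0
\]
for every $\ell$ and every $\ell$-adic $v$. Thus $z(t)$ is an algebraic integer. By Kronecker's theorem it is zero or a root of unity.

It follows that, for every $v$, the set $J=\{t\mid z(t)\neq0\}$ equals $\{t\mid v_t(a)=0\}$. Let $K$ be a modulus of $a$. By Lemma \ref{l:exp}(4), $J$ is a union of residue classes modulo $K/K_\ell$, for every prime $\ell$. Any two classes modulo $K$ can be joined by changing one primary component at a time. Since $1\in J$, we get $J=\bN$. This proves (1).

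Finally, $\epsilon_1$ is a root of unity, because $z(1)$ is. It lies in $\bQ(\mu_m)$ by \eqref{e:eps}, hence in $\pm\mu_m$. Changing the extension of $\chi_m$ gives (2).
\end{proof}

\subsection{}
We now prove the converse part of the theorem of the introduction. Suppose that $G$ is connected and satisfies the hypothesis stated there. Fix $m$, and apply Theorem \ref{t:periodic}(2) to $(G,F^m)$, with a period greater than $1$. It shows that each $\chi\in\gh_m$ is an eigenvector of $I_m^m$. Evaluating at the identity, we see that the eigenvalue is $1$. So $N_m^m$ fixes every conjugacy class of $\Ga_m$.

This property, for all $m$, implies that $G$ is easy \cite[Theorem 2.2]{Li}. We recall the argument. Given $g\in G$, choose $m$ such that $g\in\Ga_m$ and $F^m$ acts trivially on $Z(g)/Z(g)^\circ$. Write $g=xF^m(x)^{-1}$. Then $x^{-1}gx$ is conjugate to $g$ in $\Ga_m$. After multiplying $x$ on the right by an element of $\Ga_m$, we may assume that $x\in Z(g)$. Hence $g=xF^m(x)^{-1}\in Z(g)^\circ$. The proof of the theorem of the introduction is complete.

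\subsection{}
The base change maps are compatible with pullback along arbitrary homomorphisms. This extends \cite[Theorem 6.1(4)]{B1}.

\begin{cor}\label{c:restriction}
Let $\varphi:H\to G$ be a homomorphism of easy groups over $\bF_q$. Let $\chi$ and $\psi$ be irreducible characters of $G(\bF_{q^m})$ and $H(\bF_{q^m})$. Then, for $m\mid n$,
\[
\ip{T_m^n(\chi)\circ\varphi}{T_m^n(\psi)}\geq\ip{\chi\circ\varphi}{\psi}.
\]
\end{cor}

\begin{proof}
Let $V$ and $V'$ afford the extensions of $T_m^n(\chi)$ and $T_m^n(\psi)$ given by the theorem. The left side is the dimension of $\Hom_{H(\bF_{q^n})}(V',V)$. Norm maps commute with $\varphi$. So, by Lemma \ref{l:shintani}(1), the right side is up to sign the trace of the finite order operator $\sigma^m$ on this space.
\end{proof}

\section{Base change maps for finite rings and algebra groups}\label{s:examples}

\subsection{Unit groups}
Write $\mathbb W(k)$ for the Witt vectors of a field $k$. Let $R$ be a finite ring, not necessarily commutative, which is an algebra over $\mathbb W(\bF_q)$. Put $R_n=R\otimes_{\mathbb W(\bF_q)}\mathbb W(\bF_{q^n})$.

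\begin{cor}\label{c:rings}
The groups $\Ga_n=R_n^\times$ have bijective, transitive, $F$-equivariant base change maps satisfying the Shintani identity of the introduction. In particular this holds for $\Ga_n=GL_d(\cO_n/\mathfrak p^r\cO_n)$, for all $d$ and $r$. Here $\cO$ is the ring of integers of any local field with residue field $\cO/\mathfrak p=\bF_q$, and $\cO_n$ is its unramified extension of degree $n$.
\end{cor}

\begin{proof}
Write $R$ as a direct sum of cyclic $\mathbb W(\bF_q)$-modules. As in Greenberg's construction \cite{Gr}, Witt coordinates make $R\otimes\mathbb W(\bF)$ an affine space over $\bF_q$ with polynomial ring operations. Its units form an open subset $G$, which is an algebraic group with $G(\bF_{q^n})=R_n^\times$.

Let $g\in G$, and let $\hat s$ be the Teichm\"uller lift of $s\in\bF$. The elements $1+\hat s(g-1)$ commute with $g$. They are invertible for $s$ in an open subset of the affine line containing $0$ and $1$. This subset is connected, so $g\in Z(g)^\circ$ and $G$ is easy. For the last assertion take $R=\operatorname{Mat}_d(\cO/\mathfrak p^r)$.
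\end{proof}

Being easy does not depend on the rational structure. So the theorem also applies to the other forms of these groups, such as the unramified unitary groups over $\cO/\mathfrak p^r$.

\subsection{Algebra groups}
Let $A$ be a finite dimensional nilpotent associative algebra over $\bF_q$. The argument just given shows that $G=1+A$ is easy.

\begin{prop}\label{p:compare}
For $G=1+A$, the maps $T_m^n$ are the base change maps of \cite{B1}.
\end{prop}

We may assume $m=1$. Put $k=\bF_q$ and $R=k\oplus A$, and let a prime denote extension of scalars to $\bF_{q^n}$. Write $T=T_1^n$, and write $\beta$ for the map of \cite{B1}. We use the following properties of $\beta$, from \cite[\S\S4--5 and Theorem 6.1]{B1}.
\begin{enumerate}[(a)]
\item If $\theta$ is a linear character, then $\beta(\theta)=\theta\circ\mathrm{Nm}$. Here $\mathrm{Nm}:(1+A')^{ab}\to(1+A)^{ab}$ is induced by the transfer $K_1(R')\to K_1(R)=k^\times\times(1+A)^{ab}$.
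\item Let $B$ be a subalgebra with $A^2\subseteq B\subseteq A$. If $\psi$ is a constituent of $\chi|_{1+B}$, then $\beta(\psi)$ is a constituent of $\beta(\chi)|_{1+B'}$.
\item $\beta(\chi)$ is irreducible of degree $\chi(1)^n$.
\end{enumerate}
We also use the Gutkin--Halasi theorem \cite{H}: every irreducible character of $1+A$ is induced from a linear character of $1+B$, for some subalgebra $B$.

\begin{proof}[Proof of Proposition \ref{p:compare}]
We start with linear characters. Let $g=xF(x)^{-1}\in1+A'$ and $h=F^n(x)^{-1}x$. We claim that $\mathrm{Nm}(g)$ is the class of $h$.

View $R'$ as a free right $R$-module of rank $n$, and let $u\in GL_n(R)$ be its automorphism $r\mapsto gF(r)$. The matrix of $F$ lies in $GL_n(k)$, so $\mathrm{Nm}(g)$ is the class of $u$ in $K_1(R)/k^\times$. Put $\bar R=\bF\otimes_kR$. The map $r\mapsto(F^i(r))_{0\leq i<n}$ extends to an isomorphism of right $\bar R$-modules $\bF\otimes_kR'\cong\bar R^n$. It carries $u$ to $(r_i)\mapsto(F^i(g)r_{i+1})$, with indices modulo $n$. In the coordinates $s_i=F^i(x)^{-1}r_i$, $0\leq i<n$, this becomes
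\[
(s_0,\dots,s_{n-1})\longmapsto(s_1,\dots,s_{n-1},hs_0).
\]
So $u$ is conjugate in $GL_n(\bar R)$ to a monomial matrix over $R$ with nonzero entries $1,\dots,1,h$. Centralizers in $GL_n(\bar R)$ are open subsets of linear spaces, hence connected. By Lang's theorem the two matrices are conjugate in $GL_n(R)$, and the claim follows.

By (a), $\beta(\theta)=\theta\circ N_1^n$ for linear $\theta$. Extending this $F$-invariant character by $\sigma\mapsto1$ shows that it equals $T(\theta)$.

Next, (b) holds for every subalgebra $B$. To see this, apply it along the chain of subalgebras $B_j=B+A^j$, which satisfy $B_j^2\subseteq B_{j+1}$.

Finally, let $\chi\in\gh_1$ be induced from a linear character $\theta$ of $1+B$. Let $\chi'$ be the character of $1+A'$ induced from $\beta(\theta)=T(\theta)$. It has degree $\chi(1)^n$, and contains $\beta(\chi)$ by (b) and Frobenius reciprocity. So $\chi'=\beta(\chi)$ by (c). By Corollary \ref{c:restriction}, $\chi'$ also contains $T(\chi)$. Hence $T(\chi)=\beta(\chi)$.
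\end{proof}

\end{document}
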